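\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\SSS}{\mathbf{S}}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}
\title{On the linearity of the moduli of jets of $G$-structures}
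\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all closed subgroups $G\subset GL(n,\R)$ for which the moduli of framed jets of $G$-structures are $G$-modules. The question is decided by the jets of order $4$, but not by those of order $3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $V=\R^n$, and let $G\subset GL(V)$ be a closed subgroup with Lie algebra $\g\subset\gl=V^*\otimes V$. In a chart, a $G$-structure is a smooth map $s$ from an open subset of $V$ to $GL(V)/G$. A change of chart $f$ acts by
\[
(f\cdot s)(f(x))=Df(x)\,s(x).
\]
The equivalence classes of $r$-jets of $G$-structures form the \emph{moduli space} $\M^r_G$. The projective limit of these spaces is denoted by $\M^\infty_G$.

This quotient can be taken in two steps. Let $o$ be the base point of $GL(V)/G$, and let $\J^r$ be the manifold of $r$-jets at $0$ of structures with $s(0)=o$. Let $U^r$ be the group of $(r+1)$-jets at $0$ of diffeomorphisms fixing $0$ and tangent there to the identity. Every jet is equivalent to one in $\J^r$, and the equivalences between elements of $\J^r$ form the group $G\ltimes U^r$. Hence
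\[
\M^r_G=\SSS^r/G,\qquad\text{where}\quad \SSS^r=\J^r/U^r .
\]
The $G$-space $\SSS^r$ is the \emph{moduli of framed $r$-jets} of \cite{MMV}. We say that $G$ has a \emph{linear model of order $r$} if $\SSS^r$ is a $G$-module. Precisely, this means that there is a smooth equivariant submersion of $\J^r$ onto a finite dimensional linear representation of $G$ whose fibres are the $U^r$-orbits.

Let $\delta:V^*\otimes\gl\to\bigwedge^2V^*\otimes V$ be the alternation, $\delta a(v,w)=a(v)w-a(w)v$. Its kernel is $S^2V^*\otimes V$, and its kernel on $V^*\otimes\g$ is the first prolongation $\g^{(1)}$. Mart\'{\i}nez Ontalba, Mu\~noz Masqu\'e and Vald\'es \cite{MMV} construct linear models of all orders under the hypothesis
\begin{enumerate}
\item[(H)] $\g^{(1)}=0$, and $\delta(V^*\otimes\g)$ has a $G$-invariant complement in $\bigwedge^2V^*\otimes V$.
\end{enumerate}
For metrics, where the result goes back to Epstein \cite{E}, the resulting bijection was later shown to be an isomorphism of ringed spaces \cite{GNS}. Linear connections were treated in the same way in \cite{GN}. For conformal structures there is a nonlinear description involving a parabolic group \cite{FG}. We know of no general sufficient condition weaker than (H), and of no converse.

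Our purpose is to replace (H) by a necessary and sufficient condition, with no assumption on $G$. Put $\m=\gl/\g$. Call a linear map commuting with $G$ a \emph{$G$-map}, and consider the following three conditions, each of which is a matter of linear algebra.
\begin{enumerate}
\item[(C0)] $\g+\xi\otimes V=\gl$ for some $\xi\in V^*$.
\item[(C1)] There is a $G$-map $p:V^*\otimes\gl\to S^2V^*\otimes V$ which is the identity on $S^2V^*\otimes V$ and vanishes on $V^*\otimes\g$.
\item[(C2)] There is a $G$-map $\Lambda:\gl\to\End\m$ with $\Lambda(X)=\ad X$ for all $X\in\g$.
\end{enumerate}
Condition (C0) is the degenerate case in which every $\M^r_G$ is a point. Condition (C1) attaches to each $G$-structure a symmetric connection, which need not preserve it. Condition (C2) says that $GL(V)/G$ has an invariant linear connection. Finally, let
\[
W^k=\operatorname{coker}\left(S^{k+1}V^*\otimes V\longrightarrow S^kV^*\otimes\m\right),\qquad k\geq1,
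\]
where the arrow is the Jacobian matrix modulo $\g$.

\begin{theorem}\label{main}
For every closed subgroup $G\subset GL(n,\R)$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] $G$ has linear models of all orders, for which the projections $\SSS^{r+k}\to\SSS^r$ are linear.
\item[(ii)] $G$ has a linear model of some order $r\geq4$.
\item[(iii)] Either \emph{(C0)} holds, or both \emph{(C1)} and \emph{(C2)} hold.
\end{enumerate}
When they hold, $\SSS^r\cong W^1\oplus\dots\oplus W^r$, and
\[
\M^r_G\cong(W^1\oplus\dots\oplus W^r)/G,\qquad \M^\infty_G\cong\Big(\prod_{k\geq1}W^k\Big)\Big/G .
\]
The number $4$ in \emph{(ii)} cannot be replaced by $3$.
\end{theorem}

In every dimension $n\geq3$ there are groups satisfying (C1) and (C2) but not (H). They include the groups $Spin(7)\ltimes\R^8\subset SO(1,9)$ and $\R^2\subset SO(1,3)$ which fix a null spinor. On the other hand, $\g^{(1)}=0$ does not suffice, even for subgroups of the Lorentz group. Under that assumption alone we show that $\SSS^r$ is $W^1\oplus\dots\oplus W^r$ with a triangular polynomial action of $G$ (Proposition \ref{normal}).

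The theorem concerns the $G$-space $\SSS^r$, which is the object constructed in \cite{MMV}. It makes no assertion about presentations of $\M^r_G$ as a quotient by groups other than $G$.

\section{Natural and invariant connections}

In this section we compare (C1) and (C2) with (H) and test them on some examples. Note that (C1) implies $\g^{(1)}=0$. Note also that (H) holds if and only if $\delta|_{V^*\otimes\g}$ has an equivariant left inverse.

\begin{lemma}\label{criterion}
Let $\mathfrak a\subset\gl$ be a $G$-submodule such that $\delta|_{V^*\otimes\mathfrak a}$ has an equivariant left inverse $\lambda$. Suppose that a $G$-map $u:V^*\otimes\gl\to V^*\otimes\gl$ is the identity on $\ker\delta$ and sends $V^*\otimes\g$ into $V^*\otimes\mathfrak a$. Then \emph{(C1)} holds.
\end{lemma}

\begin{proof}
The map $1-\lambda\delta$ is the identity on $\ker\delta$ and vanishes on $V^*\otimes\mathfrak a$. Take $p=\mathrm{sym}\circ(1-\lambda\delta)\circ u$, where $\mathrm{sym}$ is the symmetrization onto $S^2V^*\otimes V$.
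\end{proof}

\begin{lemma}\label{H}
If \emph{(H)} holds, then there is an equivariant projection $\mathrm{pr}:\gl\to\g$, and \emph{(C1)} and \emph{(C2)} hold.
\end{lemma}

\begin{proof}
Lemma \ref{criterion} with $\mathfrak a=\g$ and $u=1$ gives (C1). The map $\lambda\delta$ projects $V^*\otimes\gl$ onto $V^*\otimes\g$. Its partial trace over $V^*$, divided by $n$, is the projection $\mathrm{pr}$. Take $\Lambda=\ad\circ\,\mathrm{pr}$.
\end{proof}

We will use Wang's theorem \cite{W} in the following form. If $G$ is a closed subgroup of a Lie group $L$, then $L/G$ has an $L$-invariant linear connection if and only if the isotropy representation $\g\to\End(\lf/\g)$ extends to a $G$-map $\lf\to\End(\lf/\g)$.

\begin{lemma}\label{sub}
Let $G\subset L\subset GL(V)$ be closed subgroups, and suppose that $\lf$ has an $L$-invariant complement $\mathfrak q$ in $\gl$. Then $G$ satisfies \emph{(C2)} if and only if $L/G$ has an $L$-invariant linear connection. If $G$ preserves a nondegenerate quadratic form, it satisfies \emph{(C1)}.
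\end{lemma}

\begin{proof}
We have $\m=\lf/\g\oplus\mathfrak q$ as $G$-modules. Given an extension $\Lambda_L:\lf\to\End(\lf/\g)$, set $\Lambda(Z+q)=\Lambda_L(Z)\oplus\ad Z|_{\mathfrak q}$ for $Z\in\lf$, $q\in\mathfrak q$. Conversely, restrict $\Lambda$ to $\lf$ and take its diagonal block on $\lf/\g$.

For an orthogonal group, $\delta$ is an isomorphism on $V^*\otimes\so$. So this group satisfies (H), hence (C1), and (C1) is inherited by subgroups.
\end{proof}

\begin{remark}
Under (C1), consider the charts centred at a point in which $s(0)=o$ and the linear term of $s$ is annihilated by $p$. By formula \eqref{tri} below, their $2$-jets form a single $G$-orbit, so they define a natural symmetric connection. The connections used in \cite{MMV} are required to preserve the structure.
\end{remark}

\begin{example}[Null spinors]\label{spinor}
Let $n=3,4,6$ or $10$, and $L=SO_0(1,n-1)$. The double cover of $L$ has a spinor representation on $\R^{2(n-2)}$ in which the nonzero vectors form one orbit. The stabilizer of a nonzero spinor maps isomorphically onto a subgroup $G\subset L$, which is, respectively,
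\[
\R,\qquad \R^2,\qquad SU(2)\ltimes\R^4,\qquad Spin(7)\ltimes\R^8 .
\]
The vector group acts by null rotations (see \cite{Br}). The space $L/G=(\R^{2(n-2)}\setminus\{0\})/\pm1$ has an invariant flat connection. Hence (C1) and (C2) hold, by Lemma \ref{sub}.

Hypothesis (H) fails. Indeed, take a null rotation $0\neq N\in\g$ and a boost $H\in\lf$ with $[H,N]=N$. An equivariant projection would give $[\mathrm{pr}H,N]=N$, whereas the adjoint operators of $\g$ have only imaginary eigenvalues. Letting $L$ act trivially on additional coordinates, we obtain such examples in every dimension $n\geq3$.
\end{example}

\begin{example}[Null lines]\label{line}
Let $G\subset L=O(1,n-1)$, $n\geq3$, be the stabilizer of a null line. Then (C1) holds, but (C2) fails. To see this, choose a null rotation $N\in\g$ and $Z\in\lf$ such that $[N,Z]=H$ is a nonzero boost in $\g$. Since $N$ acts trivially on $\lf/\g$, an extension $\Lambda_L$ would satisfy $\Lambda_L(H)=[\ad N,\Lambda_L(Z)]=0$. But $H$ acts nontrivially on $\lf/\g$.
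\end{example}

\begin{example}\label{weyl}
Let $n=3$, let $0\neq N\in\so(1,2)$ be nilpotent, and let $G=\R^+\times\exp\R N$, where $\R^+$ acts by homotheties. The elements of $\co(1,2)^{(1)}$ are the maps $v\mapsto\xi(v)I+\xi\otimes v-v^\flat\otimes\xi^\sharp$. For $\xi\neq0$ the skew parts of their values span a plane, so $\g^{(1)}=0$. Condition (C2) holds, by Example \ref{spinor} and Lemma \ref{sub} with $L=\R^+\times SO_0(1,2)$.

Condition (C1) fails. Suppose that $p$ exists, and let $H$ be a boost with $[H,N]=N$. The component of $p$ of $H$-weight zero again satisfies (C1). Being annihilated by $H$ and $N$, it is $\so(1,2)$-invariant. It therefore vanishes on $V^*\otimes\co(1,2)$, which contradicts $\co(1,2)^{(1)}\neq0$.
\end{example}

\section{The modules $W^k$}

Here we study when the modules $W^k$ vanish and when $W^3$ is faithful. The definitions make sense for any Lie subalgebra $\lf\subset\gl$, real or complex. Both the modules $W^k(\lf)$ and condition (C0) are compatible with complexification.

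Let $P_k=S^kV^*$ be the space of homogeneous polynomials of degree $k$, and write
\[
\dd_k=P_{k+1}\otimes V,\qquad \gl_k=P_k\otimes\gl,\qquad \g_k=P_k\otimes\g,\qquad \m_k=P_k\otimes\m .
\]
The Jacobian matrix $D:\dd_k\to\gl_k$ induces a map $d:\dd_k\to\m_k$. Its kernel is the prolongation $\g^{(k)}$, and its cokernel is $W^k$. We write $\pi$ for the projections of $\gl_k$ and of $\m_k$ onto $W^k$. Observe that $D\dd_1=\ker\delta$, so that $W^1=\bigwedge^2V^*\otimes V/\delta(V^*\otimes\g)$. If $\lf$ has codimension $\mu$ in $\gl$, then
\begin{equation}\label{dim}
\dim W^k(\lf)=\mu\binom{n+k-1}{k}-n\binom{n+k}{k+1}+\dim\lf^{(k)} .
\end{equation}

\begin{lemma}\label{dual}
For any subalgebra $\lf\subset\gl$:
\begin{enumerate}
\item If $W^k\neq0$, then $W^{k+1}\neq0$.
\item If \emph{(C0)} holds, all the $W^k$ vanish. If it fails, then $n\geq2$ and $W^n\neq0$.
\item If $W^2\neq0$, the normalizer of $\lf$ in $\gl$ acts faithfully on $W^3$.
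\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\gl_k^*$ with the homogeneous polynomial maps $\phi:V^*\to\gl$ of degree $k$, by $\langle\phi,\xi^k\otimes Z\rangle=\tr(\phi(\xi)Z)$. The space $D\dd_k$ is spanned by the elements $\xi^k\otimes(\xi\otimes v)$. Hence the dual of $W^k$ is
\[
F^k=\{\phi:V^*\to\lf^\perp\mid \xi\circ\phi(\xi)=0\text{ for all }\xi\},
\]
where $\perp$ refers to the trace form. The sum of the $F^k$ is a torsion-free module over the algebra $S(V)$ of polynomials on $V^*$. This proves (1).

Condition (C0), which always holds for $n=1$, says that the map $\lf^\perp\to V^*$, $A\mapsto\xi\circ A$, is injective for some $\xi$. In that case it is injective for generic $\xi$, and all the $F^k$ vanish. Otherwise, Cramer's rule applied to this matrix of linear forms gives a nonzero $\phi$ whose degree is the generic rank, which is at most $n$. This proves (2).

Let $Z$ normalize $\lf$ and annihilate $F^3$, and take $0\neq\phi\in F^2$. Then $(Zv)\phi=-v\,(Z\phi)$ for all $v\in V$. It follows that $(Zv)w=(Zw)v$ in $S^2V$ for all $v,w$. Since $n\geq2$, unique factorization shows that $Z$ is a scalar. The identity acts on $F^3\neq0$ as multiplication by $3$, so $Z=0$.
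\end{proof}

We now need a classical theorem of Cartan and Kobayashi--Nagano (\cite{C,KN}; see also \cite{MS}): \emph{an irreducible subalgebra $\lf\subset\gl(n,\C)$ other than $\gl$, $\sll$, $\mathfrak{sp}$ and $\mathfrak{csp}$ satisfies $\lf^{(2)}=0$ and $\dim\lf^{(1)}\leq n$.} The next lemma is close to the classification of the algebras with $W^1=0$ in \cite{KN2}. We give a direct proof.

\begin{lemma}\label{faithful}
Let $\lf\subset\gl(n,\C)$ be a subalgebra.
\begin{enumerate}
\item If \emph{(C0)} fails, the normalizer of $\lf$ acts faithfully on $W^3(\lf)$.
\item If $n\geq3$, \emph{(C0)} holds and $V$ is a completely reducible $\lf$-module, then $\lf\supset\sll$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{dual} we may assume that $n\geq3$ and $W^2=0$. Then $W^1=0$, that is, $\delta(V^*\otimes\lf)=\bigwedge^2V^*\otimes V$.

Suppose first that $\lf$ is reducible. For an invariant subspace $V'$ and $a\in V^*\otimes\lf$ we have $\delta a(V',V')\subset V'$. So there is no proper invariant subspace of dimension at least $2$. Thus $\lf$ preserves a line $\ell=\C e$, which has no invariant complement. Since $\delta a(e,v)\equiv a(e)v$ modulo $\ell$, the map $\lf\to\gl(V/\ell)$ is onto.

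The kernel of $\lf\to\gl(\ell)\oplus\gl(V/\ell)$ is a submodule of the irreducible module $\Hom(V/\ell,\ell)$. If it were zero, then $[\lf,\lf]$ would be isomorphic to $\sll(V/\ell)$. By Weyl's theorem, $[\lf,\lf]V$ would then be an invariant complement of $\ell$. Hence $\lf\supset\Hom(V/\ell,\ell)$. For $\xi(e)\neq0$ the restriction $\lf\to\Hom(\ker\xi,V)$ is therefore onto, which is (C0). As $V$ is not completely reducible, both assertions hold in this case.

Now let $\lf$ be irreducible. If $\lf\supset\sll$, then (C0) holds and there is nothing to prove. If $\lf$ is $\mathfrak{sp}$ or $\mathfrak{csp}$, then $n\geq4$, $\mu\geq\binom n2-1$ and $\dim\lf^{(2)}\geq\binom{n+3}4$. Formula \eqref{dim} gives
\[
\dim W^2\geq\binom{n+1}2\left(\frac{(n-1)(n-2)}4-1\right)>0,
\]
contrary to our assumption.

In the remaining cases $\lf^{(2)}=0$. Formula \eqref{dim} for $k=2$ and $k=1$ gives $\mu=n(n+2)/3$ and $\dim\lf^{(1)}=n^2(n-1)/6$. Since $\dim\lf^{(1)}\leq n$, we get $n=3$ and $\dim\lf=4$. Hence $\lf=\co(3)$, which is its own normalizer. Here $\dim W^3=5$, so (C0) fails. As $\so(3)$-modules, $\gl/\lf$ is irreducible of dimension $5$, while $P_3$ has constituents of dimensions $7$ and $3$. So $W^3$ has no $\so(3)$-invariant vectors. The identity acts on it by $-3$. Thus no nonzero ideal of $\co(3)$ acts trivially.
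\end{proof}

\section{Normal forms and the $G$-module structure}

This section constructs the linear models. Fix a chart of $GL(V)/G$ centred at $o$, with values in $\m$ and with the identity as differential. Taylor expansion identifies $\J^r$ with $\m_1\oplus\dots\oplus\m_r$. Write $f\in U^r$ as $\mathrm{id}+Y_1+\dots+Y_r$, with $Y_k\in\dd_k$.

In the chart, $(I+Z)\cdot z=z+(Z\bmod\g)$ up to terms of order two in $(Z,z)$. Comparing homogeneous terms in the formula for $f\cdot s$, we obtain, for $f\in U^r$ and $g\in G$,
\begin{align}
(f\cdot s)_k&=s_k+dY_k+\Theta_k(Y_1,\dots,Y_{k-1},s_1,\dots,s_{k-1}),\label{tri}\\
(g\cdot s)_k&=g\,s_k+\Theta'_{k,g}(s_1,\dots,s_{k-1}),\label{trig}
\end{align}
where $\Theta_k$ and $\Theta'_{k,g}$ are polynomials without constant or linear terms. Choose any complements $C^k$ of $d\dd_k$ in $\m_k$, and let $C=C^1\oplus\dots\oplus C^r$.

\begin{proposition}\label{normal}
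The map $U^r\times C\to\J^r$, $(f,c)\mapsto f\cdot c$, is onto. If $\g^{(1)}=0$, it is a polynomial diffeomorphism with polynomial inverse. In that case $\SSS^r$ is identified with $W^1\oplus\dots\oplus W^r$, compatibly with the projections, and $(g\cdot w)_k-g\,w_k$ is a polynomial in $w_1,\dots,w_{k-1}$ for each $g\in G$.
\end{proposition}

\begin{proof}
By \eqref{tri}, the equation $f\cdot c=s$ reads
\[
c_k+dY_k=s_k-\Theta_k(Y_1,\dots,Y_{k-1},c_1,\dots,c_{k-1}),\qquad 1\leq k\leq r .
\]
It can be solved by induction on $k$. If $\g^{(1)}=0$, then all the $\g^{(k)}$ vanish, so the solution is unique and polynomial in $s$. Moreover, $\pi(c_k)-\pi(s_k)$ is a polynomial in $s_1,\dots,s_{k-1}$. The last assertion now follows from \eqref{trig}.
\end{proof}

Condition (C1) says exactly that $d:\dd_1\to\m_1$ has an equivariant left inverse $p_1$. This propagates to all degrees.

\begin{lemma}\label{split}
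If \emph{(C1)} holds, then $d:\dd_k\to\m_k$ has an equivariant left inverse $p_k$ for every $k\geq1$.
\end{lemma}

\begin{proof}
For $h\in\m_k$ and $x\in V$, the derivative $h'(x)$ belongs to $V^*\otimes\m=\m_1$. Define the $G$-map
\[
p_k(h)(x)=\frac2{k(k+1)}\;p_1\big(h'(x)\big)(x).
\]
If $h=dY$, then $h'(x)$ is the image under $d$ of the quadratic vector field $y\mapsto\frac12D^2Y(x)(y,y)$. By Euler's identity, the value of this field at $y=x$ is $\frac12k(k+1)Y(x)$. Hence $p_k(dY)=Y$.
\end{proof}

To deal with \eqref{trig} we use the known fact that an invariant connection linearizes the isotropy action. See \cite{LV} for a general treatment and for its relation to the Atiyah class.

\begin{proposition}\label{sufficient}
If \emph{(C0)} holds, or if \emph{(C1)} and \emph{(C2)} hold, then $G$ has linear models $\J^r\to W^1\oplus\dots\oplus W^r$ of all orders, compatible with the projections.
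\end{proposition}

\begin{proof}
Under (C0) we have $C=0$, so $U^r$ is transitive and $\SSS^r$ is a point.

Assume (C1) and (C2). As chart, take the normal coordinates at $o$ of an invariant connection on $GL(V)/G$. Each $g\in G$ is an affine transformation fixing $o$, so it is linear in these coordinates near $o$. Thus $\Theta'_{k,g}=0$. Take $C^k=\ker p_k$, which is a $G$-submodule isomorphic to $W^k$. By Proposition \ref{normal}, the map $\Phi(f\cdot c)=c$ is a submersion onto $C$ whose fibres are the $U^r$-orbits. It is equivariant, because $g\cdot(f\cdot c)=(gfg^{-1})\cdot(g\,c)$ and $g\,c\in C$.
\end{proof}

\section{The obstruction to a linear model}

We now extract an algebraic condition from a linear model. The model turns the jets of a structure into natural tensors $R_k$ of type $W^k$. Comparing the derivative of $R_3$ with $R_4$ yields, in effect, a natural connection on the bundle with fibre $W^3$. Let $\rho$ denote the action on $W^3$ of the normalizer of $\g$.

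\begin{proposition}\label{Q}
If $G$ has a linear model of order $r\geq4$, there is a $G$-map $Q:V^*\otimes\gl\to V^*\otimes\End W^3$ such that
\[
Q|_{\ker\delta}=0,\qquad Q(\xi\otimes X)=\xi\otimes\rho(X)\quad\text{for }\xi\in V^*,\ X\in\g .
\]
\end{proposition}

\begin{proof}
Let $\Phi:\J^r\to E$ be the model. The jet of the constant map $o$ is fixed by $G$, so after a translation we may assume that $\Phi$ vanishes there. The tangent space to $\J^r$ at this jet is $\bigoplus\m_k$. The kernel of $D\Phi$ is the tangent space to the orbit, which is $\bigoplus d\dd_k$ by \eqref{tri}. We may therefore identify the $G$-module $E$ with $W^1\oplus\dots\oplus W^r$, in such a way that $D\Phi=\pi$ at this jet.

Regard a coframe on an open subset of $V$ as a map $\theta$ into $GL(V)$, so that $f^*\theta=(\theta\circ f)Df$. It defines the $G$-structure $s_\theta=\theta^{-1}o$. We have $s_{f^*\theta}=f^{-1}\cdot s_\theta$, and $s_{\gamma\theta}=s_\theta$ for every $G$-valued function $\gamma$. Given $x$, choose a local diffeomorphism $f$ with $f(0)=x$ and $(f^*\theta)(0)=I$, and put
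\[
R(\theta)(x)=-\Phi\big(j^r_0s_{f^*\theta}\big),\qquad R=(R_1,\dots,R_r).
\]
This does not depend on $f$, since $\Phi$ is $U^r$-invariant. The choice $f(y)=x+\theta(x)^{-1}y$ shows that it is a smooth function of $j^r_x\theta$. For every local diffeomorphism $h$ and every $G$-valued function $\gamma$,
\begin{equation}\label{nat}
R(h^*\theta)=R(\theta)\circ h,\qquad R(\gamma\theta)=\gamma\,R(\theta).
\end{equation}
The first identity is immediate. For the second, replace $f$ by $f\circ\gamma(x)^{-1}$ and use the equivariance of $\Phi$.

If $\theta=I+ta$, the above choice of $f$ gives $f^*\theta(y)=I+t\big(a(x+y)-a(x)\big)+O(t^2)$. Hence $R(I)=0$ and
\begin{equation}\label{lin}
\frac{d}{dt}\Big|_{t=0}R_k(I+ta)(x)=\pi\big(\text{term of degree $k$ in $y$ of }a(x+y)\big).
\end{equation}

Differentiation along $v\in V$ induces a map $\bar\partial_v:W^4\to W^3$. For coframes with $\theta(0)=I$, define $\Psi(\theta)\in V^*\otimes W^3$ by
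\[
\Psi(\theta)(v)=\partial_v\big(R_3(\theta)\big)(0)-\bar\partial_v\big(R_4(\theta)(0)\big).
\]
This is a smooth function of $j_0^{r+1}\theta\in I+\gl_1\oplus\dots\oplus\gl_{r+1}$. By \eqref{nat} it is equivariant for the linear action $\theta\mapsto g\,\theta(g^{-1}\cdot)\,g^{-1}$ of $G$. By \eqref{lin} it vanishes at $I$ together with its differential. Let $\beta$ be its Hessian at $I$, an equivariant symmetric bilinear map. Since $D\Psi(I)=0$, every smooth family $\theta_{t,t'}=I+ta+t'b+O(t^2+t'^2)$ satisfies
\[
\partial_t\partial_{t'}\Psi(\theta_{t,t'})\big|_{t=t'=0}=\beta(a,b).
\]

Let $Y\in\dd_k$ and $\gamma\in\g_k$, with $k\geq1$. By \eqref{nat},
\begin{align*}
\Psi\big((\mathrm{id}+tY)^*\theta\big)&=\Psi(\theta),\\
\Psi(e^{t\gamma}\theta)(v)&=\Psi(\theta)(v)+t\,\rho\big(\partial_v\gamma(0)\big)R_3(\theta)(0).
\end{align*}
Take $\theta=I+t'b$ and differentiate in $t$ and $t'$. Writing $b_3$ for the cubic term of $b$, we find
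\begin{equation}\label{hess}
\beta(DY,b)=0,\qquad \beta(\gamma,b)(v)=\rho\big(\partial_v\gamma(0)\big)\pi(b_3).
\end{equation}
For $k=3$ we have $\partial_v\gamma(0)=0$. So, by symmetry, $\beta(a,\cdot)$ vanishes on $D\dd_3+\g_3$ for every $a$. We can thus define
\[
Q(a)(v)\,\pi(b)=\beta(a,b)(v),\qquad a\in\gl_1=V^*\otimes\gl,\quad b\in\gl_3 .
\]
The required properties are the identities \eqref{hess} for $k=1$.
\end{proof}

Let $v_1,\dots,v_n$ be a basis of $V$, with dual basis $v^1,\dots,v^n$. A partial trace of $Q$ gives the $G$-map
\begin{equation}\label{Delta}
\Delta:\gl\to\End W^3,\qquad \Delta(Z)=\frac1n\sum_iQ(v^i\otimes Z)(v_i),
\end{equation}
which satisfies $\Delta|_\g=\rho|_\g$.

\section{Characterization of the linear moduli}

It remains to pass from $W^3$ back to $V$. The difficulty is that $G$ need not be reductive, so an injective $G$-map such as $\rho:\g\to\End W^3$ need not split. The use of traces and of reductive groups containing $G$ in what follows is inspired by the work of Andr\'e, Kahn and O'Sullivan on reductive envelopes \cite{AK}.

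We use two facts about a linear action of a complex reductive group $K$.
\begin{enumerate}
\item[(I1)] The closure of an orbit $Kz$ contains a closed orbit $Kz_0$. The stabilizer of $z_0$ is reductive and contains a conjugate of the stabilizer of $z$ (Matsushima's criterion and Luna's slice theorem \cite{L}).
\item[(I2)] If $0\in\overline{Kz}$ and a torus $T\subset K$ fixes $z$, then $\lambda(t)z\to0$ for some one-parameter subgroup $\lambda$ commuting with $T$ (Kempf \cite{K}). If $0\notin\overline{Kz}$, some homogeneous invariant polynomial of positive degree is nonzero at $z$.
\end{enumerate}

In the next two lemmas, and in the proof of (C1) in Proposition \ref{necessary}, all spaces are complexified and keep their names. We call $G$ \emph{large} if every reductive algebraic subgroup of $GL(n,\C)$ containing $G$ contains $SL(n,\C)$.

\begin{lemma}\label{eigen}
If $G$ is large, every $G$-endomorphism $\varepsilon$ of $V$ or of $\sll$ has a single eigenvalue.
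\end{lemma}

\begin{proof}
Let $\varepsilon_0$ lie in the closed orbit contained in $\overline{GL(n,\C)\cdot\varepsilon}$. By (I1), its stabilizer is reductive and contains a conjugate of $G$. So it contains $SL(n,\C)$, and $\varepsilon_0$ is a scalar by Schur's lemma. Finally, $\varepsilon$ and $\varepsilon_0$ have the same characteristic polynomial.
\end{proof}

\begin{lemma}\label{trace}
Suppose that \emph{(C0)} fails and that $\g\cap\sll\neq0$. Let $\Delta_0:\sll\to\End W^3$ be a $G$-map which agrees with $\rho$ on $\g\cap\sll$. Then there is a $G$-map $\tau_0:\End W^3\to\sll$ with $\tr(\tau_0\Delta_0)\neq0$.
\end{lemma}

\begin{proof}
The group $K=GL(V)\times GL(W^3)$ acts on $\Hom(\sll,\End W^3)$, and the image of $G$ in $K$ fixes $\Delta_0$. We first show that $0\notin\overline{K\Delta_0}$.

Take $0\neq X\in\g\cap\sll$, with Jordan decomposition $X=S+N$. The normalizer of $\g$ in $GL(V)$ is an algebraic group acting algebraically on $W^3$. Hence $S$ and $N$ normalize $\g$, and $S'=\rho(S)$ and $N'=\rho(N)$ are the Jordan parts of $\rho(X)$. The pair $(X,\rho(X))$ annihilates $\Delta_0$, and therefore so do $(S,S')$ and $(N,N')$. Moreover,
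\begin{equation}\label{JM}
\Delta_0(S)+\Delta_0(N)=S'+N'.
\end{equation}

By the Jacobson--Morozov theorem, $(N,N')$ is the raising element of an $\sll_2$-triple in the centralizer of $(S,S')$. Let $(H,H')$ be its neutral element; if $N=0$, take the triple to be zero. Being annihilated by $(N,N')$, the vector $\Delta_0$ is a sum of eigenvectors of $(H,H')$ with nonnegative weights. Its component $\Delta_*$ of weight zero thus lies in $\overline{K\Delta_0}$. It is annihilated by $(S,S')$ and by the whole triple. There are two cases.
\begin{itemize}
\item If $S\neq0$, the part of \eqref{JM} of weight $0$ for $\ad H'$ is $\Delta_*(S)=S'$. Here $S'\neq0$, by Lemma \ref{faithful}.
\item If $S=0$, the part of weight $2$ is $\Delta_*(N)=N'$, and $N'\neq0$ by Lemma \ref{faithful}. Applying the lowering element gives $\Delta_*(H)=H'\neq0$.
\end{itemize}
In either case we have a semisimple pair $(Z,Z')$ which annihilates $\Delta_*$ and satisfies $Z\in\sll$ and $\Delta_*(Z)=Z'\neq0$. Let $T$ be the Zariski closure of $\exp\C(Z,Z')$, a torus fixing $\Delta_*$. For every $\kappa\in K$ commuting with $T$, the map $\kappa\Delta_*$ still sends $Z$ to $Z'$. By (I2), $0\notin\overline{K\Delta_*}$, and some homogeneous invariant $\varphi$ of positive degree satisfies $\varphi(\Delta_0)=\varphi(\Delta_*)\neq0$.

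The differential of $\varphi$ at $\Delta_0$ has the form $A\mapsto\tr(\tau_0A)$ for a unique linear map $\tau_0:\End W^3\to\sll$. This is a $G$-map, because $G$ fixes both $\varphi$ and $\Delta_0$. Euler's identity gives $\tr(\tau_0\Delta_0)=\deg\varphi\cdot\varphi(\Delta_0)\neq0$.
\end{proof}

\begin{proposition}\label{necessary}
Suppose that \emph{(C0)} fails and that a map $Q$ as in Proposition \ref{Q} exists. Then \emph{(C1)} and \emph{(C2)} hold.
\end{proposition}

\begin{proof}
By Lemmas \ref{dual} and \ref{faithful}, $n\geq2$ and $\rho$ is faithful. So $Q$ is injective on $V^*\otimes\g$. Since it vanishes on $\ker\delta$, we get $\g^{(1)}=0$. If $n=2$, then $\delta$ embeds $V^*\otimes\g$ in a space of dimension $2$. So either $\g=0$ or this embedding is onto; then (H) holds, and Lemma \ref{H} applies. From now on let $n\geq3$.

It suffices to prove (C1) over $\C$, because the real part of a complex solution $p$ is a real solution. We will find a submodule $\mathfrak a$ as in Lemma \ref{criterion} and a $G$-map $\tau:\End W^3\to\gl$ such that
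\begin{equation}\label{tau}
X-\tau\rho(X)\in\mathfrak a\qquad\text{for all }X\in\g .
\end{equation}
Then Lemma \ref{criterion}, applied to $u=1-(1\otimes\tau)Q$, gives (C1).

\emph{Case 1: $G$ is not large.} Let $L\supset G$ be a reductive algebraic group with $\lf\not\supset\sll$. By Lemma \ref{faithful}, condition (C0) fails for $\lf$, and $\lf$ acts faithfully on $W'=W^3(\lf)$. As $L$ is reductive, the inclusion $\lf\to\End W'$ has an $L$-equivariant left inverse $\tau'$. For the same reason, the projection $\gl_3\to W'$ has an $L$-equivariant section. That projection factors through a $G$-map $q:W^3\to W'$. Composing the section with $\pi$, we obtain a $G$-map $\iota:W'\to W^3$ with $q\iota=1$. Put $\tau(A)=\tau'(qA\iota)$. For $X\in\g$, the operator $q\rho(X)\iota$ is the action of $X$ on $W'$. So \eqref{tau} holds with $\mathfrak a=0$.

\emph{Case 2: $G$ is large.} We claim that \eqref{tau} holds with $\mathfrak a=\C A$, for some $G$-invariant $A\in\gl$ of trace $n$.

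If $\g\cap\sll=0$, then either $\g=0$ and we take $A=I$, or $\g=\C A$ with $\tr A=n$. In the latter case $A$ is invariant, since $G$ preserves $\g$ and the trace. In both cases take $\tau=0$.

If $\g\cap\sll\neq0$, apply Lemma \ref{trace} to $\Delta_0=\Delta|_{\sll}$, with $\Delta$ as in \eqref{Delta}. The endomorphism $\tau_0\Delta_0$ of $\sll$ has nonzero trace, so it is invertible by Lemma \ref{eigen}. Put $\tau=(\tau_0\Delta_0)^{-1}\tau_0$ and $A=I-\tau\Delta(I)$. Then $\tau\Delta$ is the identity on $\sll$. For $X=X_0+cI\in\g$ with $X_0\in\sll$, we get $X-\tau\rho(X)=cA$. This proves the claim.

By Lemma \ref{eigen}, the only eigenvalue of $A$ is $1$. The trace of $w\mapsto\delta(\xi\otimes A)(v,w)$ is $\xi\big((nI-A)v\big)$, and $nI-A$ is invertible. Hence $\delta|_{V^*\otimes\mathfrak a}$ has an equivariant left inverse. This completes the proof of (C1).

We return to real coefficients to prove (C2). By Lemma \ref{split}, $P_3\otimes\m\cong\dd_3\oplus W^3$ as $G$-modules. On $\dd_3$ the action of $\g$ extends to the natural action of $\gl$, and on $W^3$ it extends to $\Delta$. Together these give a $G$-map $\Delta':\gl\to\End(P_3\otimes\m)$ extending the action of $\g$. Let $Z_{P_3}$ denote the natural action of $Z\in\gl$ on $P_3$, and set
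\[
\Lambda(Z)=\frac1{\dim P_3}\,\tr_{P_3}\big(\Delta'(Z)-Z_{P_3}\otimes1\big)\in\End\m .
\]
This is a $G$-map, and $\Lambda(X)=\ad X$ for $X\in\g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii). Propositions \ref{Q} and \ref{necessary} show that (ii) implies (iii). Proposition \ref{sufficient} shows that (iii) implies (i), and it identifies $\SSS^r$ and $\M^r_G$.

The natural map $\big(\prod W^k\big)/G\to\M^\infty_G$ is onto, since representatives can be lifted one order at a time. Suppose that $w$ and $w'$ have the same image. For each $r$, the elements of the normalizer of $\g$ in $GL(V)$ which carry $(w_1,\dots,w_r)$ to $(w'_1,\dots,w'_r)$ form a Zariski closed set meeting $G$. These sets decrease, so they are eventually constant. Hence $w'\in Gw$.

Finally, let $G=CO(3)$. Here $\g^{(1)}\neq0$, $W^1=W^2=0$ and $\dim W^3=5$, so (C0) and (C1) both fail. We show that there is nevertheless a linear model of order $3$; it is the classical Cotton tensor.

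By Proposition \ref{normal}, $U^3$ acts transitively on $\J^2$. The stabilizer $U'$ of the constant jet is connected, because $\J^2$ is simply connected and $U^3$ is connected. The fibre of $\J^3\to\J^2$ over this jet is $\m_3$. By \eqref{tri} and \eqref{trig}, $G$ acts on it linearly and $U'$ acts by translations. The differential of the resulting homomorphism $U'\to\m_3$ is $Y\mapsto dY_3$, so these translations form the subspace $d\dd_3$. Therefore $\Phi(f\cdot h)=\pi(h)$, for $f\in U^3$ and $h\in\m_3$, defines a linear model $\J^3\to W^3$.
\end{proof}

We close by applying the theorem to some families of groups.

\begin{example}[Null spinors]
The groups of Example \ref{spinor} have linear models of all orders, although they do not satisfy (H). For each of them, $\m\cong S^2V^*\oplus\so(1,n-1)/\g$.
\end{example}

\begin{example}[Vanishing prolongation is not enough]
The groups of Examples \ref{line} and \ref{weyl} have $\g^{(1)}=0$. They do not satisfy (C0), because $\dim\m>n$. So their spaces $\SSS^r$ are Euclidean spaces with a polynomial action of $G$, which cannot be linearized for any $r\geq4$. The first group satisfies only (C1) and the second only (C2). Thus neither condition can be dropped.
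\end{example}

\begin{example}[Reductive groups]
Let $G$ be a real reductive algebraic group with $n\geq3$ and $\g\not\supset\sll$. Condition (C0) fails by Lemma \ref{faithful}, and (H) reduces to $\g^{(1)}=0$. So $G$ has a linear model of order $r\geq4$ if and only if $\g^{(1)}=0$. In particular, there is none for conformal, almost complex or almost symplectic structures in these dimensions.
\end{example}

\end{document}
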